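\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,parskip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pos}{\mathcal{X}}
\newcommand{\Flag}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
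\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Cartan projection and a properness criterion for non-reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22F30, 57S30, 22E25, 20G20, 14C05}

\begin{abstract}
We construct a Cartan projection for an arbitrary real or complex linear algebraic group $G$, and we use it to characterize the closed subgroups of $G$ that act properly on a homogeneous space $G/H$. This answers, for linear algebraic groups, Kobayashi's problem of finding a properness criterion beyond the reductive case.

The projection is an explicit polynomial map to a space of positive definite matrices. The criterion of Benoist and Kobayashi holds for it unchanged if $G$ is complex, or simply connected nilpotent of any step. For other real groups a condition on orientations has to be added. We also show that a projection with values in a vector space does not exist in general.
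\end{abstract}

\maketitle

\section{Introduction}

In 1989 Kobayashi determined when a reductive subgroup $L$ of a reductive Lie group $G$ acts properly on a homogeneous space $G/H$ with $H$ reductive, in the paper~\cite{Ko89}. In 1996 Benoist~\cite{Be96} and Kobayashi~\cite{Ko96} removed all assumptions on the two subgroups. Their criterion uses the Cartan projection of $G$ onto a Weyl chamber: the action is proper if and only if the images of $L$ and of $H$ move away from each other at infinity. It applies in particular to discrete subgroups, and it is a basic tool in the study of quotients of $G/H$.

The problem of finding a properness criterion was posed by Kobayashi for Lie groups in general, see Problems~A and~A$'$ in~\cite{Ko09}, and~\cite{Ko25} for a recent account. Much less is known if $G$ is not reductive. For connected subgroups of a simply connected nilpotent group, Lipsman~\cite{Li95} conjectured that an action with compact stabilizers is proper. This is true for groups of step two (Nasrin~\cite{Na01}) and three (Baklouti and Khlif~\cite{BK05}, Yoshino~\cite{Yo07}), but Yoshino~\cite{Yo05} found a counterexample of step four. Ogawa and Okuda~\cite{OO23} have approached the reductive criterion through metric geometry, and Nagaya~\cite{Na26} has used coarse geometry to study proper actions for the group of upper triangular matrices. To our knowledge no counterpart of the Cartan projection was available in general, even for nilpotent groups.

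In this paper we give one for every linear algebraic group. Let $M$ be the space of polynomial functions on $G$ up to a certain explicit degree, and let $\Omega$ be a sufficiently large finite subset of $G\times G$. To an element $g\in G$ we attach the positive definite form on $M$ given by
\[
\mu(g)(f)=\sum_{(a,b)\in\Omega}\left|f(agb^{-1})\right|^2 .
\]
So $\mu$ is a polynomial map from $G$ to a Riemannian symmetric space. If $G$ is reductive then its image stays close to a flat, and the coordinates in this flat are those of the usual Cartan projection.

Our first result, Theorem~\ref{thm:estimate}, concerns complex groups. The distance between $\mu(g)$ and $\mu(h)$ is comparable to the logarithm of the size of the smallest pair $(a,b)$ such that $h=agb^{-1}$. A non-linear problem on $G\times G$ is thus replaced by the computation of the eigenvalues of the matrix $\mu(g)^{-1}\mu(h)$. The criterion of Benoist and Kobayashi follows for all complex groups, in its original wording, see Corollary~\ref{cor:complex}.

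Over the real numbers there is a new phenomenon: two real elements can be close in the complexification and far apart in $G$. We measure this with a second map $\omega$, with values in a compact manifold of oriented flags. The maps $\mu$ and $\omega$ are the two outputs of a single Gram--Schmidt process. The main result, Theorem~\ref{thm:main}, characterizes proper actions in terms of $\mu$ and $\omega$ for every real linear algebraic group. In Theorem~\ref{thm:nilpotent} we show that $\omega$ is not needed if a Levi subgroup of $G$ is compact. This covers all simply connected nilpotent Lie groups.

In Section~\ref{s:flat} we discuss the target of the projection. It can be taken to be a vector space for the complex groups whose coordinate ring is multiplicity free, such as the reductive groups and the affine groups. On the other hand, for the group of translations and dilations of the plane no map whatsoever to a vector space can detect properness. A curved target is therefore unavoidable.

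Two limitations should be mentioned. We do not treat Lie groups that are not algebraic, such as exponential groups with irrational weights. Moreover, we have not tried to optimize the degree defining $M$, and it is large already for small groups.

The definition of $\mu$ is an archimedean version of a construction of Luna and Vust~\cite{LV83}, who attach an invariant valuation to a formal curve by evaluating functions on its generic translate. The idea that a family of such valuations is determined by polynomials of bounded degree is found in the work of Hrushovski and Loeser~\cite{HL16}. We use no result from these two works. Our estimates come from Chow forms, whose use for measuring the distance to a variety is familiar from transcendence theory, see e.g.~\cite{Ph86}.

\section{Notation and standing assumptions}\label{s:notation}

Let $L,H$ be non-empty subsets of a Lie group $G$. Following~\cite{Ko96}, we write $L\pitchfork H$ if $L\cap SHS$ is relatively compact for all compact $S\subseteq G$. We write $L\sim H$ if $L\subseteq SHS$ and $H\subseteq SLS$ for some compact $S$. If $L$ and $H$ are closed subgroups, then $L\pitchfork H$ means that $L$ acts properly on $G/H$. For $L$ discrete, this means that the action is properly discontinuous.

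For non-empty subsets $A,B$ of a pseudometric space, we write $A\pitchfork B$ if for every $r$ the points of $A$ at distance at most $r$ from $B$ form a bounded set. We write $A\sim B$ if their Hausdorff distance is finite.

We fix a connected algebraic subgroup $\bG\subseteq\SL(N,\CC)$ of dimension $n\geq1$. It is a closed subvariety of the space $V$ of $N\times N$ matrices, and we denote its degree by $e$. The group $G$ will be one of the following.
\begin{enumerate}
\item In the {\em complex case}, $G=\bG$.
\item In the {\em real case}, $\bG$ is stable under complex conjugation and $G$ is the identity component of $\bG\cap\SL(N,\RR)$.
\end{enumerate}

\begin{remark}
It is no restriction to consider only connected groups. Let $G'$ be a Lie group with finitely many components and identity component $G$, and let $F\ni 1$ be a set of representatives of $G'/G$. Then $L\pitchfork H$ holds in $G'$ if and only if $(FLF\cap G)\pitchfork(FHF\cap G)$ holds in $G$. One implication is clear. For the other, let $\ell=ahb$ with $a,b$ in a given compact set. Choose $f\in F$ with $f\ell\in G$, and write $fa=a'f'$ and $b=f''b'$ with $f',f''\in F$ and $a',b'\in G$. Then $f\ell=a'(f'hf'')b'$, and $a',b'$ lie in a fixed compact subset of $G$.
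\end{remark}

We set $\bP=\bG\times\bG$ and $P=G\times G$. These groups act on $\bG$ and $G$ respectively, by $(a,b)\cdot g=agb^{-1}$. Notice that $\bP$ is closed in $V\oplus V$. We give $V$ the operator norm and $V\oplus V$ the norm $|(a,b)|=\max(|a|,|b|)$. Since all determinants are $1$, any $p\in\bP$ satisfies
\[
1\leq|p|,\qquad |p^{-1}|\leq|p|^{N-1}.
\]
For $g,h\in G$ we define
\[
d(g,h)=\min\left\{\log\max\left(|p|,|p^{-1}|\right)\;\middle|\;p\in P,\ p\cdot g=h\right\}.
\]
The same formula with $\bP$ in place of $P$ defines $d_\CC(g,h)$ for $g,h\in\bG$. Both are pseudometrics, and $d_\CC\leq d$ on $G$. For both of them the bounded sets are the relatively compact ones. The relations $\pitchfork$ and $\sim$ of the group $G$ are exactly those of the pseudometric space $(G,d)$. In particular, $L\pitchfork H$ fails if and only if there are sequences $\ell_i\in L$ and $h_i\in H$ such that $(\ell_i)$ is unbounded and $d(\ell_i,h_i)$ is bounded.

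Finally we recall the properties of Chow forms that we need, from~\cite[Chapters~3 and~4]{GKZ94}. Let $A$ be a complex vector space, contained in the projective space $\overline A=\PP(\CC\oplus A)$. Affine functions on $A$ are identified with linear forms on $\CC\oplus A$. An effective cycle $Z$ on $\overline A$ of pure dimension $n$ and degree $e$ has a {\em Chow form} $F(u_0,\ldots,u_n)$. This is a non-zero polynomial in $n+1$ affine functions, homogeneous of degree $e$ in each of them, and defined up to a scalar. It vanishes exactly when $u_0,\ldots,u_n$ have a common zero on the support $|Z|\subseteq\overline A$. The Chow forms of all such cycles form a closed, hence compact, subset $\Chow(A)$ of a projective space. Convergence of cycles always refers to this space.

\section{The Cartan projection}\label{s:projection}

We set $D=(n+1)e$, and we denote by $M\subseteq\CC[\bG]$ the space of restrictions to $\bG$ of polynomials on $V$ of degree at most $D$. It is stable under $\bP$. For $g\in\bG$ consider the linear map
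\[
E_g\colon M\to\CC[\bP],\qquad (E_gf)(q)=f(q\cdot g).
\]
It is injective because $\bP$ is transitive on $\bG$. Let $W\subseteq\CC[\bP]$ be the span of the images of all $E_g$. Its elements are polynomials of bounded degree, so $W$ has finite dimension. The group $\bP$ acts on $\CC[\bP]$ by right translations, $(R_p\varphi)(q)=\varphi(qp)$, and we have
\begin{equation}\label{eq:equivariance}
E_{p\cdot g}=R_pE_g.
\end{equation}
In particular $W$ is stable under this action.

We fix a Hermitian norm on $W$. In the real case $M$ and $W$ have real forms $M_\RR$ and $W_\RR$, consisting of the functions that are real on $G$ and on $P$. In that case we take the norm given by a Euclidean structure on $W_\RR$.

Let $\Pos$ be the space of positive definite Hermitian forms on $M$, with the distance
\[
\delta(\alpha,\beta)=\max_{f\neq0}\left|\log\frac{\alpha(f)}{\beta(f)}\right|.
\]
This is the largest value of $|\log\lambda|$, where $\lambda$ is an eigenvalue of $\alpha^{-1}\beta$. It is equivalent up to constant factors to the Riemannian distance of the symmetric space $\Pos$.

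\begin{definition}
The {\em Cartan projection} is the map
\[
\mu\colon\bG\to\Pos,\qquad\mu(g)(f)=\|E_gf\|^2.
\]
\end{definition}

Another choice of norm moves $\mu(g)$ by a distance bounded independently of $g$, so it affects none of our criteria. The formula in the introduction corresponds to the choice $\|\varphi\|^2=\sum_{q\in\Omega}|\varphi(q)|^2$, where $\Omega\subseteq P$ is any finite set such that the restriction $W\to\CC^\Omega$ is injective. Such sets exist because $P$ is Zariski dense in $\bP$.

In the real case we fix also an ordered basis of $M_\RR$. Let $B^+\subseteq\GL(M_\RR)$ be the group of upper triangular matrices with positive diagonal entries, and let $\Flag$ be the set of injective linear maps $M_\RR\to W_\RR$ modulo composition with $B^+$. Its points are oriented flags in $W_\RR$. By the Gram--Schmidt process, any injective map is uniquely a product $QT$, where $T\in B^+$ and $Q$ sends the basis to an orthonormal family. Thus $\Flag$ is identified with the compact manifold of all such $Q$. The group $P$ acts continuously on $\Flag$ through the operators $R_p$.

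\begin{definition}
In the real case, the {\em orientation map} $\omega\colon G\to\Flag$ sends $g$ to the class of $E_g$.
\end{definition}

The map $\omega$ is $P$-equivariant by~(\ref{eq:equivariance}). If $E_g=QT$ as above, then $\omega(g)$ is represented by $Q$ and $\mu(g)$ has matrix $T^tT$.

\section{Transporters and their Chow forms}\label{s:chow}

In this section $A=V\oplus V$. The first lemma is the well-known continuity of the support of a cycle. We include its short proof.

\begin{lemma}\label{lemma:support}
Suppose $Z_i\to Z$ in $\Chow(A)$. Then the following statements hold.
\begin{enumerate}
\item If $y_i\in|Z_i|$, then all accumulation points of the sequence $(y_i)$ are in $|Z|$.
\item Every point of $|Z|$ is the limit of a sequence $y_i\in|Z_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose Chow forms $F_i$ and $F$ such that $F_i\to F$. For the first statement we may assume $y_i\to y$. If $y\notin|Z|$, there are forms $u_0,\ldots,u_n$ that vanish at $y$ and have no common zero on $|Z|$. They are limits of forms vanishing at $y_i$, on which $F_i$ is zero. This gives $F(u_0,\ldots,u_n)=0$, a contradiction.

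Let now $y\in|Z|$. Choose $u_1,\ldots,u_n$ vanishing at $y$ and with finitely many common zeros on $|Z|$. The zero set of $u\mapsto F(u,u_1,\ldots,u_n)$ is the union of the hyperplanes dual to these points. So this polynomial is a product of $e$ linear factors, and one of them is the evaluation at $y$.

For large $i$ the polynomial $u\mapsto F_i(u,u_1,\ldots,u_n)$ is non-zero. Then $u_1,\ldots,u_n$ have finitely many common zeros on $|Z_i|$, and the polynomial is a product of evaluations at $e$ points of $|Z_i|$. Along any subsequence where these $e$ points converge, one of the limits is $y$, by unique factorization. Hence the distance from $y$ to $|Z_i|$ tends to $0$.
\end{proof}

We write the variables of a Chow form as $u_j=w_j-t_j$, where $w_j$ is a linear form on $A$ and $t_j\in\CC$. We decompose
\[
F=F^0+F^+,
\]
where $F^0$ is the sum of the monomials containing none of the variables $t_j$. We denote by $\|F\|^2$ the sum of the squared absolute values of the coefficients.

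\begin{lemma}\label{lemma:distance}
There is a constant $c$ with the following property. Let $Z\in\Chow(A)$ have Chow form $F$, suppose that $|Z|$ meets $A$, and suppose that $\rho=\min\{|y|\;:\;y\in|Z|\cap A\}$ is at least $1$. Then $F^0$ and $F^+$ are non-zero, and
\[
c^{-1}\rho\leq\frac{\|F^0\|}{\|F^+\|}\leq c\rho^D.
\]
\end{lemma}
\begin{proof}
Since $0\notin|Z|$, there are linear forms $w_0,\ldots,w_n$ with no common zero on $|Z|$. So $F^0\neq0$. Let $y\in|Z|\cap A$. Then $F$ vanishes whenever $t_j=w_j(y)$ for all $j$. If $F^+$ were zero this would give $F^0=0$, so $F^+\neq0$.

The cycles with $\rho=1$ form a closed subset of $\Chow(A)$ by Lemma~\ref{lemma:support}. On this compact set the ratio $\|F^0\|/\|F^+\|$ is continuous and positive, so it lies between $c^{-1}$ and $c$ for some $c$.

In general we apply this to the rescaled cycle $\rho^{-1}Z$, whose Chow form is $\widetilde F(w,t)=F(w,\rho t)$. We have $\widetilde F^0=F^0$. Since $F$ has total degree $D$, we also have
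\[
\rho\|F^+\|\leq\|\widetilde F^+\|\leq\rho^D\|F^+\|,
\]
and the lemma follows.
\end{proof}

\begin{definition}
The {\em transporter} of two elements $g,h\in\bG$ is
\[
C(g,h)=\{p\in\bP\;|\;p\cdot g=h\}=\left\{(hbg^{-1},b)\;\middle|\;b\in\bG\right\}.
\]
We denote by $\rho(g,h)\geq1$ the minimum of $|p|$ on $C(g,h)$.
\end{definition}

We have
\begin{equation}\label{eq:rho}
d_\CC(g,h)\leq(N-1)\log\rho(g,h).
\end{equation}
The transporter is the image of $\bG$ under the injective linear map $j\colon V\to A$ given by $j(b)=(hbg^{-1},b)$. So its closure in $\overline A$ has dimension $n$ and degree $e$. If $F_\bG$ is a fixed Chow form of the closure of $\bG$ in $\overline V$, then
\[
F_{g,h}(u_0,\ldots,u_n)=F_\bG(u_0\circ j,\ldots,u_n\circ j)
\]
is a Chow form of the closure of $C(g,h)$. The map $j$ has degree at most $1$ in $h$, and $F_\bG$ has total degree $D$. This gives the fact that motivates our choice of $M$:
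\begin{equation}\label{eq:coefficients}
\text{for fixed $g$, each coefficient of $F_{g,h}$ is a function of $h$ belonging to $M$.}
\end{equation}

\begin{theorem}\label{thm:estimate}
There is a constant $c$ such that all $g,h\in\bG$ satisfy
\[
\frac{d_\CC(g,h)}{N-1}-c\;\leq\;\delta(\mu(g),\mu(h))\;\leq\;c\,d_\CC(g,h)+c.
\]
\end{theorem}
\begin{proof}
By~(\ref{eq:equivariance}) we have
\[
\delta(\mu(g),\mu(p\cdot g))\leq2\log\max\left(\|R_p\|,\|R_{p^{-1}}\|\right),
\]
where the norms are those of operators on $W$. The entries of $R_p$ are polynomials in the entries of $p$, whence the second inequality.

We prove the first one. The constants $c_1,c_2,\ldots$ below are independent of $g$ and $h$. We may assume that the norm of $W$ is given by a finite set $\Omega\subseteq\bP$ as in Section~\ref{s:projection}. Fix $g$, and for $y\in\bG$ define
\[
\sigma^0(y)=\sum_{q\in\Omega}\left\|F^0_{g,q\cdot y}\right\|^2,\qquad
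\sigma^+(y)=\sum_{q\in\Omega}\left\|F^+_{g,q\cdot y}\right\|^2.
\]
By~(\ref{eq:coefficients}), each of these is a finite sum of numbers $\mu(y)(f)$, where the functions $f\in M$ depend on $g$ but not on $y$. Setting $r=\delta(\mu(g),\mu(h))$, we obtain
\[
\sigma^0(h)\leq\exp(r)\,\sigma^0(g),\qquad\sigma^+(g)\leq\exp(r)\,\sigma^+(h).
\]

For $q\in\Omega$ we have $\rho(g,q\cdot g)\leq|q|$. So the upper bound of Lemma~\ref{lemma:distance} gives $\sigma^0(g)\leq c_1\sigma^+(g)$, and therefore
\[
\sigma^0(h)\leq c_1\exp(2r)\,\sigma^+(h).
\]
It follows that for at least one $q\in\Omega$ we have
\[
\left\|F^0_{g,q\cdot h}\right\|^2\leq c_1\exp(2r)\left\|F^+_{g,q\cdot h}\right\|^2.
\]
The lower bound of Lemma~\ref{lemma:distance} now yields $\rho(g,q\cdot h)\leq c_2\exp(r)$. Since $\Omega$ is finite, $d_\CC(q\cdot h,h)\leq c_3$. We conclude by~(\ref{eq:rho}) that $d_\CC(g,h)\leq(N-1)r+c_4$.
\end{proof}

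In particular, a subset of $G$ is relatively compact if and only if its image under $\mu$ is bounded. In the complex case $d=d_\CC$, and we obtain the following.

\begin{corollary}\label{cor:complex}
Let $G$ be a connected complex linear algebraic group and let $L,H$ be non-empty subsets of $G$. Then
\[
L\pitchfork H\iff\mu(L)\pitchfork\mu(H),\qquad\quad L\sim H\iff\mu(L)\sim\mu(H).
\]
\end{corollary}

In the real case the same statement is false, even for connected subgroups.

\begin{example}\label{ex:signs}
Let $G=(\RR_{>0}\ltimes\RR)^2$, and let $t_{(v,w)}$ be the translation by $(v,w)\in\RR^2$. Consider the subgroups
\[
L=\{t_{(w,w)}\;|\;w\in\RR\},\qquad H=\{t_{(v,-v)}\;|\;v\in\RR\}.
\]
They are conjugate in $\bG=(\CC^*\ltimes\CC)^2$, so $\mu(L)\sim\mu(H)$. Suppose now $t_{(w,w)}=at_{(v,-v)}b^{-1}$ with $a,b$ in a compact subset of $G$. Then $w=\lambda v+O(1)$ and $w=-\lambda'v+O(1)$, where $\lambda,\lambda'$ lie in a compact subset of $\RR_{>0}$. So $v$ and $w$ are bounded, and $L$ acts properly on $G/H$.
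\end{example}

\section{Limits of stabilizers}\label{s:limits}

To handle the real case we study how transporters degenerate. Let $(g_i)$ be a sequence in $\bG$, let $\bS_i=C(g_i,g_i)$ be the stabilizer of $g_i$ in $\bP$, and let $\fs_i$ be its Lie algebra.

\begin{definition}
The sequence $(g_i)$ is {\em steady} if the following conditions hold:
\begin{enumerate}
\item the closures of the groups $\bS_i$ converge to a cycle $Z\in\Chow(A)$,
\item the subspaces $\fs_i$ converge to a subspace $\fs\subseteq\Lie\bP$,
\item the subspaces $E_{g_i}(M)$ converge to a subspace $W_\infty\subseteq W$.
\end{enumerate}
In this case we call $\bS=|Z|\cap A$ the {\em limit stabilizer}.
\end{definition}

By compactness, every sequence has a steady subsequence. By Lemma~\ref{lemma:support}, the set $\bS$ consists of the limits in $A$ of sequences $s_i\in\bS_i$, and it contains their accumulation points in $A$ as well. So it is a subgroup of $\bP$. It is algebraic of dimension $n$ and it contains $\exp(\fs)$, hence its Lie algebra is $\fs$.

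\begin{lemma}\label{lemma:limit}
Let $(g_i)$ be a steady sequence. Then the following statements hold.
\begin{enumerate}
\item\label{lemma:limit:small} If $s_i\in\bS_i$ tends to $1$, then for large $i$ we have $s_i=\exp X_i$, where $X_i\in\fs_i$ tends to $0$.
\item\label{lemma:limit:kernel} If $s\in\bP$ and $R_s$ is the identity on $W_\infty$, then $s\in\bS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a complement $\fm$ of $\fs$ in $\Lie\bP$. For large $i$ it is also a complement of $\fs_i$. The inverse function theorem, with the subspace $\fs_i$ as a parameter, gives
\[
s_i=\exp(X_i)\exp(Y_i),
\]
where $X_i\in\fs_i$ and $Y_i\in\fm$ tend to $0$. Then $\exp(Y_i)$ is in $\bS_i$. Suppose $Y_i\neq0$ for infinitely many $i$. Along a subsequence, the unit vectors $Y_i/|Y_i|$ tend to some $Y\in\fm$. For any real $t$ there are integers $k_i$ with $k_iY_i\to tY$, so $\exp(tY)\in\bS$. This gives $Y\in\fs\cap\fm$, a contradiction. Part~(\ref{lemma:limit:small}) is proven.

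For part~(\ref{lemma:limit:kernel}), define
\[
\Phi_i(q)=F_{g_i,\,q\cdot g_i}\qquad(q\in\bP).
\]
This is a Chow form of the closure of $C(g_i,q\cdot g_i)=q\bS_i$. By~(\ref{eq:coefficients}), its coefficients, as functions of $q$, belong to $E_{g_i}(M)$. So we may regard $\Phi_i$ as a non-zero tuple of elements of $W$. After rescaling each $\Phi_i$ and passing to a subsequence, the tuples converge to a non-zero tuple $\Phi$ of elements of $W_\infty$.

Choose $q\in\bP$ with $\Phi(q)\neq0$. The assumption on $s$ gives $\Phi(qs)=\Phi(q)$. Therefore the closures of $q\bS_i$ and of $qs\bS_i$ converge to the same cycle. By Lemma~\ref{lemma:support} the intersection of its support with $A$ is equal both to $q\bS$ and to $qs\bS$. We conclude that $s\in\bS$.
\end{proof}

\begin{lemma}\label{lemma:realpoint}
In the real case, let $g_i,h_i\in G$ with $(g_i)$ steady. Suppose $h_i=p_i\cdot g_i$, where $p_i\in\bP$ tends to $p\in\bP$. Then the coset $p\bS$ is stable under complex conjugation. If it intersects $P$, then $d(g_i,h_i)$ is bounded.
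\end{lemma}
\begin{proof}
The transporter $C(g_i,h_i)=p_i\bS_i$ is stable under complex conjugation, because $g_i$ and $h_i$ are real. So the same holds for the limit $p\bS$.

Let $q\in p\bS\cap P$, and write $q$ as the limit of elements $q_i\in p_i\bS_i$. Then $s_i=q_i^{-1}\overline{q_i}$ is in $\bS_i$ and tends to $1$. By Lemma~\ref{lemma:limit}, for large $i$ we have $s_i=\exp X_i$, where $X_i\in\fs_i$ tends to $0$. Since $\overline{s_i}=s_i^{-1}$ and the exponential is injective near $0$, we get $\overline{X_i}=-X_i$.

It follows that $q_i'=q_i\exp(X_i/2)$ is a real point of $C(g_i,h_i)$. These points tend to $q$, and $P$ is open in the group of real points of $\bP$. So for large $i$ they lie in a compact subset of $P$.
\end{proof}

We will find real points in $p\bS$ with the help of the following standard fact.

\begin{lemma}\label{lemma:log}
Let $B$ be a matrix whose eigenvalues are positive real numbers. If a complex algebraic group of matrices contains $B$, then its Lie algebra contains the principal logarithm $\log B$.
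\end{lemma}
\begin{proof}
The group contains the semisimple and unipotent parts $B_s,B_u$ of $B$, and with $B_u$ it contains $\exp(t\log B_u)$ for all $t$. In a basis where $B_s$ is diagonal, the Zariski closure of the group generated by $B_s$ is defined by the characters of the diagonal torus that are trivial on $B_s$. Since the eigenvalues are positive, these characters are trivial on $\exp(t\log B_s)$ too.
\end{proof}

\section{The properness criterion for real groups}\label{s:real}

Throughout this section we are in the real case.

\begin{proposition}\label{prop:sequences}
Let $g_i,h_i\in G$ be such that $\omega(g_i)\to\xi$ and $\omega(h_i)\to\eta$ in $\Flag$. Then $d(g_i,h_i)$ is bounded if and only if $\delta(\mu(g_i),\mu(h_i))$ is bounded and $\eta\in P\cdot\xi$.
\end{proposition}
\begin{proof}
Suppose that $d(g_i,h_i)$ is bounded. Then so is $\delta(\mu(g_i),\mu(h_i))$, by Theorem~\ref{thm:estimate}. Moreover $h_i=p_i\cdot g_i$ with $p_i$ in a compact subset of $P$. Any accumulation point $p$ of the $p_i$ satisfies $\eta=p\cdot\xi$.

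We prove the converse. It is enough to show that every subsequence has a further subsequence along which $d(g_i,h_i)$ is bounded, so we may pass to subsequences freely. Translating all $g_i$ by one element of $P$, we may assume $\xi=\eta$. We may also assume that $(g_i)$ is steady. By Theorem~\ref{thm:estimate}, we may assume that $h_i=p_i\cdot g_i$, where $p_i\in\bP$ tends to some $p\in\bP$.

Consider the Gram--Schmidt decompositions $E_{g_i}=Q_iT_i$ and $E_{h_i}=Q_i'T_i'$. Since $\xi=\eta$, the sequences $Q_i$ and $Q_i'$ have the same limit $Q$. After extending scalars to $\CC$, we have $W_\infty=Q(M)$. Equation~(\ref{eq:equivariance}) gives
\[
R_{p_i}Q_i=Q_i'B_i,\qquad\text{where }B_i=T_i'T_i^{-1}\in B^+.
\]
The columns of $Q_i'$ are orthonormal, so $B_i=(Q_i')^*R_{p_i}Q_i$ converges to a matrix $B$, and
\[
R_pQ=QB.
\]
The left hand side is injective, so $B$ is invertible. Being an invertible limit of elements of $B^+$, it lies in $B^+$.

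Let $\bN\subseteq\bP$ be the stabilizer of the subspace $W_\infty$, and let $\pi\colon\bN\to\GL(W_\infty)$ be its representation. Both are defined over $\RR$. We have just seen that $p\in\bN$, and that $\pi(p)$ is real with positive eigenvalues. By Lemma~\ref{lemma:log} the real operator $\log\pi(p)$ belongs to the Lie algebra of the algebraic group $\pi(\bN)$. So it is the image of some $Y\in\Lie\bN$. Replacing $Y$ with its real part, we may assume that $Y$ is real.

Then $q=\exp Y$ lies in $P\cap\bN$, and $\pi(q)=\pi(p)$. By part~(\ref{lemma:limit:kernel}) of Lemma~\ref{lemma:limit} we obtain $p^{-1}q\in\bS$. So $p\bS$ intersects $P$, and Lemma~\ref{lemma:realpoint} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be the identity component of a real linear algebraic group, and let $L,H$ be non-empty subsets of $G$. For two sequences $\ell_i\in L$ and $h_i\in H$ consider the conditions:
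\begin{enumerate}
\item[(a)] the distances $\delta(\mu(\ell_i),\mu(h_i))$ are bounded;
\item[(b)] the sequences $\omega(\ell_i)$ and $\omega(h_i)$ converge to points of the same $G\times G$-orbit of $\Flag$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item We have $L\pitchfork H$ if and only if $\mu(\ell_i)$ is bounded whenever {\rm(a)} and {\rm(b)} hold. In particular, if $L$ and $H$ are closed subgroups, this is equivalent to the properness of the action of $L$ on $G/H$.
\item We have $L\subseteq SHS$ for some compact $S\subseteq G$ if and only if every sequence in $L$ has a subsequence $(\ell_i)$ satisfying {\rm(a)} and {\rm(b)} for suitable $h_i\in H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $L\pitchfork H$ fails. Then there are $\ell_i\in L$ leaving every compact set and $h_i\in H$ with $d(\ell_i,h_i)$ bounded. Since $\Flag$ is compact, we may assume that $\omega(\ell_i)$ and $\omega(h_i)$ converge. Then (a) and (b) hold by Proposition~\ref{prop:sequences}, and $\mu(\ell_i)$ is unbounded by Theorem~\ref{thm:estimate}. Conversely, if (a) and (b) hold and $\mu(\ell_i)$ is unbounded, then $(\ell_i)$ is unbounded and $d(\ell_i,h_i)$ is bounded. So $L\pitchfork H$ fails.

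The inclusion in the second statement holds for some $S$ if and only if the function $d(\,\cdot\,,H)$ is bounded on $L$. Equivalently, every sequence in $L$ has a subsequence on which this function is bounded. We conclude again by Proposition~\ref{prop:sequences} and the compactness of $\Flag$.
\end{proof}

\begin{remark}
Once (a) holds, condition (b) is a choice among finitely many possibilities. Indeed, suppose $\omega(\ell_i)\to\xi$ and $\omega(h_i)\to\eta$. By Theorem~\ref{thm:estimate} and~(\ref{eq:equivariance}), the complex flags underlying $\xi$ and $\eta$ are in the same $\bP$-orbit. The real points of this orbit form finitely many $P$-orbits, and a real flag has finitely many orientations.
\end{remark}

Example~\ref{ex:signs} shows that (b) cannot be omitted in general. It can be omitted for the groups considered in Lipsman's conjecture.

\begin{theorem}\label{thm:nilpotent}
Suppose that $\bG$ has a Levi subgroup defined over $\RR$ whose group of real points is compact. Then all non-empty subsets $L,H\subseteq G$ satisfy
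\[
L\pitchfork H\iff\mu(L)\pitchfork\mu(H),\qquad\quad L\sim H\iff\mu(L)\sim\mu(H).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:estimate}, it is enough to show that $d(g_i,h_i)$ is bounded whenever $d_\CC(g_i,h_i)$ is. Passing to subsequences, we may assume that we are in the situation of Lemma~\ref{lemma:realpoint}, and we must show that $p\bS$ intersects $P$.

Write $\bP=\bK\ltimes\bU$ over $\RR$, where $\bU$ is unipotent and the group $K$ of real points of $\bK$ is compact. We have the polar decomposition $\bK=K\exp(\sqrt{-1}\,\Lie K)$. Since $\bK$ is connected, so is $K$. Hence $P$ is the whole group of real points of $\bP$.

Let $\lambda\colon\bP\to\bK$ be the projection, and write $\lambda(p)=k\exp X$ with $k\in K$ and $X\in\sqrt{-1}\,\Lie K$. Since $p^{-1}\overline p$ is in $\bS$, the algebraic group $\lambda(\bS)$ contains $\lambda(p^{-1}\overline p)=\exp(-2X)$. The eigenvalues of $X$ are real, so Lemma~\ref{lemma:log} gives $\exp X\in\lambda(\bS)$. Therefore there exists $q\in p\bS$ with $\lambda(q)=k$.

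Now $q^{-1}\overline q$ lies in the unipotent algebraic group $\bS\cap\bU$, so it equals $\exp Y$ with $Y\in\Lie(\bS\cap\bU)$. The exponential is injective on $\Lie\bU$, whence $\overline Y=-Y$. Then $q\exp(Y/2)$ is a real point of $p\bS$.
\end{proof}

\begin{corollary}
Let $G$ be a connected, simply connected nilpotent Lie group, and let $L,H$ be closed subgroups. Then $L$ acts properly on $G/H$ if and only if the rational function
\[
\Delta(\ell,h)=\tr\left(\mu(\ell)^{-1}\mu(h)+\mu(h)^{-1}\mu(\ell)\right)
\]
is proper on $L\times H$.
\end{corollary}
\begin{proof}
The group $G$ is the group of real points of a unipotent algebraic group, so Theorem~\ref{thm:nilpotent} applies. The difference between $\log\Delta(\ell,h)$ and $\delta(\mu(\ell),\mu(h))$ lies between $0$ and $\log(2\dim M)$.
\end{proof}

\section{Projections with values in a vector space}\label{s:flat}

The classical Cartan projection takes values in a vector space. The next proposition explains this from our point of view.

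\begin{proposition}\label{prop:flat}
Let $\bL$ be a Levi subgroup of $\bG$, and suppose that $M$ is a direct sum of pairwise non-isomorphic irreducible $\bL\times\bL$-modules $M_1,\ldots,M_k$. Then, for a suitable Hermitian norm on $W$, there are functions $\mu_1,\ldots,\mu_k\colon\bG\to\RR$ such that
\[
\delta(\mu(g),\mu(h))=\max_j|\mu_j(g)-\mu_j(h)|.
\]
In particular, in the complex case Corollary~\ref{cor:complex} holds with $\mu$ replaced by the map $(\mu_1,\ldots,\mu_k)\colon G\to\RR^k$.
\end{proposition}
\begin{proof}
Each map $E_g$ intertwines the action of $\bP$ on $M$ with its action on $\CC[\bP]$ by left translations. So $W$ is stable under left translations. Choose the norm of $W$ invariant under left translations by a maximal compact subgroup of $\bL\times\bL$. Then every form $\mu(g)$ is invariant under this compact group.

Fix an invariant positive definite form $\alpha_j$ on each $M_j$. By Schur's lemma the summands are orthogonal for $\mu(g)$, and the restriction of $\mu(g)$ to $M_j$ is $\exp(\mu_j(g))\,\alpha_j$ for a real number $\mu_j(g)$. The formula follows.
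\end{proof}

\begin{example}
Let $\bG$ be reductive. Each $M_j$ is the space of matrix coefficients of an irreducible representation $\tau_j$, and these representations are pairwise non-isomorphic. Computing $\mu$ with a finite set $\Omega$, we find
\[
\mu_j(g)=2\log\|\tau_j(g)\|+O(1).
\]
Up to a bounded error, $\log\|\tau_j(g)\|$ is the value of the highest weight of $\tau_j$ on the usual Cartan projection of $g$. These are the functions used by Benoist in~\cite{Be96}.
\end{example}

\begin{example}
Let $\bG=\GL(m)\ltimes\CC^m$ be the affine group. Its coordinate ring is $\CC[\GL(m)]\otimes\CC[\CC^m]$, where only the first factor of $\GL(m)\times\GL(m)$ acts on $\CC^m$. By the Peter--Weyl theorem and Pieri's rule this module is multiplicity free. So Proposition~\ref{prop:flat} applies.
\end{example}

We end by showing that the symmetric space $\Pos$ cannot be replaced by a vector space in general.

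\begin{proposition}\label{prop:noflat}
Let $G=\RR_{>0}\ltimes\RR^2$ be the group of translations and dilations of the plane. There is no map $\nu\colon G\to\RR^k$, continuous or not, such that $L\pitchfork H$ is equivalent to $\nu(L)\pitchfork\nu(H)$ for all non-empty subsets $L,H\subseteq G$.
\end{proposition}
\begin{proof}
Suppose $\nu$ exists, and set $d'(g,h)=|\nu(g)-\nu(h)|$. The pseudometrics $d$ and $d'$ define the same relation $\pitchfork$. Since $L\pitchfork L$ means that $L$ is bounded, they have the same bounded sets.

We claim that, for any two sequences, $d(g_i,h_i)$ is bounded if and only if $d'(g_i,h_i)$ is. Otherwise, after passing to a subsequence, one of the two pseudometrics is bounded on these pairs and the other, say $d''$, tends to infinity. Then both sequences leave every bounded set. So we can extract a further subsequence such that $d''(g_i,h_j)\geq\max(i,j)$ for all $i,j$. The sets $\{g_i\}$ and $\{h_i\}$ satisfy $\pitchfork$ for $d''$ but not for the other pseudometric. This contradiction proves the claim.

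Denote by $t_v$ the translation by $v\in\RR^2$. The elements $t_v$ and $t_{2v}$ are conjugate under a fixed dilation, so by the claim $d'(t_v,t_{2v})$ is bounded independently of $v$. Hence there is a constant $c$ such that $|\nu(t_v)|\leq c(j+1)$ whenever $j\geq0$ is an integer and $|v|=2^j$.

The claim also gives a number $r$ such that $d'(g,h)\leq1$ implies $d(g,h)\leq r$. Suppose $d(t_v,t_w)\leq r$. Then $t_w=(at_va^{-1})(ab^{-1})$ with $a,b$ in a fixed compact set. The first factor is the translation by a multiple of $v$, and the second is a bounded translation. So $w$ is at distance at most $c'$ from the line $\RR v$, where $c'$ depends only on $r$.

On the circle of radius $2^j$ we can find at least $c''2^j$ points, none of which is within distance $c'$ of the line spanned by another. Here $c''>0$ is independent of $j$. The corresponding points $\nu(t_v)$ have mutual distances greater than $1$, and they lie in a ball of radius $c(j+1)$ in $\RR^k$. This is impossible for large $j$.
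\end{proof}

\begin{thebibliography}{GKZ94}

\bibitem[BK05]{BK05} A.~Baklouti, F.~Khlif, \emph{Proper actions on some exponential solvable homogeneous spaces}, Internat. J. Math. \textbf{16} (2005).

\bibitem[Be96]{Be96} Y.~Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs}, Ann. of Math. (2) \textbf{144} (1996), 315--347.

\bibitem[GKZ94]{GKZ94} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HL16]{HL16} E.~Hrushovski, F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Studies 192, Princeton University Press, 2016.

\bibitem[Ko89]{Ko89} T.~Kobayashi, \emph{Proper action on a homogeneous space of reductive type}, Math. Ann. \textbf{285} (1989), 249--263.

\bibitem[Ko96]{Ko96} T.~Kobayashi, \emph{Criterion for proper actions on homogeneous spaces of reductive groups}, J. Lie Theory \textbf{6} (1996), 147--163.

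\bibitem[Ko09]{Ko09} T.~Kobayashi, \emph{On discontinuous group actions on non-Riemannian homogeneous spaces}, Sugaku Expositions \textbf{22} (2009), arXiv:math/0603319.

\bibitem[Ko25]{Ko25} T.~Kobayashi, \emph{Proper actions and representation theory}, arXiv:2506.15616.

\bibitem[Li95]{Li95} R.~Lipsman, \emph{Proper actions and a compactness condition}, J. Lie Theory \textbf{5} (1995), 25--39.

\bibitem[LV83]{LV83} D.~Luna, Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Na26]{Na26} H.~Nagaya, \emph{Proper actions on homogeneous spaces of the upper triangular matrix group via coarse geometry}, arXiv:2608.25785.

\bibitem[Na01]{Na01} S.~Nasrin, \emph{Criterion of proper actions for 2-step nilpotent Lie groups}, Tokyo J. Math. \textbf{24} (2001).

\bibitem[OO23]{OO23} K.~Ogawa, T.~Okuda, \emph{A proof of Kobayashi's properness criterion from a viewpoint of metric geometry}, arXiv:2304.14101.

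\bibitem[Ph86]{Ph86} P.~Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES \textbf{64} (1986), 5--52.

\bibitem[Yo05]{Yo05} T.~Yoshino, \emph{A counterexample to Lipsman's conjecture}, Internat. J. Math. \textbf{16} (2005), 561--566.

\bibitem[Yo07]{Yo07} T.~Yoshino, \emph{Criterion of proper actions for 3-step nilpotent Lie groups}, Internat. J. Math. \textbf{18} (2007).

\end{thebibliography}

\end{document}
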